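\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Frobenius splitting in small characteristic]{Frobenius splitting of moduli spaces of parabolic bundles for classical groups in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that moduli spaces of parabolic $G$-bundles on a generic pointed curve are $F$-split in every characteristic for $G=\SL_r$ and $G=\Sp_N$, and in every odd characteristic for $G=\Spin_N$ and $G=\SO_N$. For $\SL_r$, $\Sp_N$ and odd spin groups, the splitting comes from the $(p-1)$-th power of an anticanonical section built from theta functions.
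\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. A variety $M$ is \emph{$F$-split} if $\sO_M\to F_*\sO_M$ has an $\sO_M$-linear retraction. For normal $M$, such a retraction is a section of $\omega^{1-p}$ on the smooth locus, and $M$ is \emph{split by a $(p-1)$-power} if this section can be taken to be the $(p-1)$-th power of an anticanonical section. Ample line bundles on projective $F$-split varieties have no higher cohomology. The basic examples are flag varieties and Schubert varieties (see \cite{BK}).

Let $C$ be a smooth projective curve of genus $g$, let $I\subset C$ be finite, and let $G$ be one of
$$\SL_r\ (r\ge2),\qquad \Sp_N\ (N\ge4\text{ even}),\qquad \Spin_N\ (N\ge5).$$
By an $\SL_r$-bundle we mean a vector bundle of rank $r$ whose determinant is identified with a fixed line bundle $\Lambda$, of any degree $d$. Let $\sX$ be the stack of $G$-bundles with a flag of prescribed type at each point of $I$. A \emph{moduli space of parabolic $G$-bundles} will mean a variety $M$ with a morphism $\pi:\sX'\to M$ from an open substack of $\sX$ such that $\pi_*\sO=\sO_M$. This covers the GIT moduli spaces of semistable bundles, for any weights. We call $M$ \emph{birational to $\sX$} if over a dense open subset of $M$ the map $\pi$ is a gerbe under the centre of $G$.

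Let $\sU_{C,\omega}$ be the moduli space of semistable parabolic vector bundles of rank $r$, degree $d$ and parabolic data $\omega$, and let $\sU^\Lambda_{C,\omega}$ be its fixed determinant version. For generic $(C,I)$, Mehta and Ramadas \cite{MR} proved $F$-splitting in rank two outside a few small characteristics. Sun and Zhou \cite{SZ} proved it for $\sU_{C,\omega}$ in any rank when $p>3r$. Their main theorem gives a splitting by a $(p-1)$-power for the canonical weight, when $I$ has $h\ge 2g$ points of type $(r-1,1)$ and $2+h-2g$ complete flags. For other groups, the published results we know concern reductions of complex moduli spaces modulo sufficiently large primes, with no explicit bound (see \cite{WW}, \cite{ZZ}, and \cite{SZ2} for vector bundles). Our condition on $p$ does not depend on the rank.

\begin{thm}\label{main}
Let $p$ be arbitrary if $G=\SL_r$ or $\Sp_N$, and odd if $G=\Spin_N$. Let $(C,I)$ be a generic pointed curve of genus $g\ge0$.
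\begin{itemize}
\item[(1)] Every moduli space of parabolic $G$-bundles on $(C,I)$ is $F$-split.
\item[(2)] Suppose that $G$ is not an even spin group, and that:
\begin{itemize}
\item[(a)] $g\ge4$, or at least $n_0$ flags are complete, where $n_0\ge3$ depends only on $g$ and $G$;
\item[(b)] for $\SL_r$, each flag is complete or consists of one subspace; for the other groups, all flags are complete and $|I|\ne1$.
\end{itemize}
Then every moduli space birational to $\sX$ is split by a $(p-1)$-power.
\end{itemize}
\end{thm}

Under (a), the birationality condition holds for $\sU^\Lambda_{C,\omega}$ whenever stable bundles exist. It also holds for the moduli space of semistable $G$-bundles with $I=\emptyset$ and $g\ge4$ (see \cite[\S2]{BH2}).

\begin{cor}\label{cor}
Let $(C,I)$ be generic.
\begin{itemize}
\item[(1)] For all $r,d,\omega$, the space $\sU^\Lambda_{C,\omega}$ is $F$-split in every characteristic, and $\sU_{C,\omega}$ is $F$-split if $p\nmid r$.
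\item[(2)] For odd $p$ and $N\ge5$, moduli spaces of parabolic $\SO_N$-bundles of either topological type are $F$-split.
\end{itemize}
\end{cor}

We do not treat special curves, exceptional groups, or orthogonal groups in characteristic two. Our $(p-1)$-power statement concerns fixed determinant. For even spin groups we obtain instead the $\frac{p-1}2$-th power of a section of $\omega^{-2}$.

As in \cite{MR} and \cite{SZ}, the proof degenerates the curve, and the essential case is $\mathbb P^1$ with few points. With three complete flags, an open part of $\sX$ is the quotient of $G/B$ by a maximal torus. The usual splitting of $G/B$ has poles along the complement of this open part, except in small rank. For $\SL_r$ and $\Sp_N$ we remove the poles by ordering the coordinates in a zigzag. For spin groups we also replace some factors of the splitting, and check on a torus orbit that the trace stays nonzero. The resulting sections are products of the three-flag determinants used by Fock and Goncharov \cite{FG}. We glue them on a trivalent curve, where they appear as leading terms in the sense of Manon's degeneration of conformal blocks \cite{Ma}. The glued section is a combination of theta functions, so it extends to nearby curves without any vanishing theorem.

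Section 2 contains preliminaries. Section 3 deduces Theorem \ref{main} from Theorem \ref{family}. Section 4 proves Theorem \ref{family}, assuming the three-point case, Theorem \ref{three}. That case is proved in Section 5.

\section{Preliminaries on traces and moduli stacks}

For a smooth morphism $W\to S$ from a Deligne--Mumford stack to a variety, the Cartier operator defines a linear map
$$\Tr:\HH^0(W,\omega_{W/S}^{1-p})\to \HH^0(W^{(1)},\sO)$$
which commutes with base change. If $S=\operatorname{Spec}k$, the sections of trace $1$ are the Frobenius splittings. We use the following standard fact.

\begin{lem}\label{torus}
Let $P\to W$ be a torsor under a torus, and identify $\omega_P$ with the pullback of $\omega_W$ by an invariant volume form. A section of $\omega_W^{1-p}$ has nonzero trace if and only if its pullback does.
\end{lem}

Indeed, the Cartier operator fixes $\bigwedge dt_i/t_i$.

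Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup, and let $Z$ be the scheme-theoretic centre. Write $E$ for the standard representation and for the associated vector bundles. Its rank is $N$, so $N=r$ for $\SL_r$. Let $\varpi_a$ be the highest weight of $\bigwedge^aE$. For $\Spin_{2n}$ the module $\bigwedge^nE$ is a sum of two modules $\bigwedge^\pm$, and we replace the index $n$ by two indices $n^\pm$.

Put $\Theta=\det R\Gamma(E)^{-1}$. For a dominant weight $\mu$, let $L_{\mu,x}$ be the dual of the highest weight line given by the flag at $x$. On a smooth curve we have $\HH^0(\sX,\sO)=k$, and $\operatorname{Pic}\sX$ is the sum of $\mathbb Z$ and the character groups at the marked points. The determinant of cohomology of a representation is given by its Dynkin index (\cite{Fa}, \cite[\S4]{BH1}). Hence the determinant $K$ of the cotangent complex of $\sX$ satisfies
\begin{equation}\label{can}
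K^{-1}\cong\Theta^{\kappa}\otimes\bigotimes_{x\in I}L_{2\rho,x},\qquad
\kappa=\begin{cases}2r&\text{for }\SL_r,\\ N+2&\text{for }\Sp_N,\\ N-2&\text{for }\Spin_N,\end{cases}
\end{equation}
when the flags are complete. For $\SL_r$ and a flag consisting of one subspace of dimension $c$, replace $2\rho$ by $r\varpi_c$.

The group $Z$ acts on every object of $\sX$. Let $W(\sX)$ be the open Deligne--Mumford locus of the rigidification of $\sX$ by $Z$. It is smooth, and its canonical bundle pulls back to $K$. This holds even if $Z$ is not smooth, since $BZ$ is smooth with trivial canonical bundle. We use the same notation for nodal curves and in families.

\begin{defn}
Let $e$ divide $p-1$. We call $\sigma\in\HH^0(\sX,K^{-e})$ a \emph{splitting section} if $\Tr\sigma^{(p-1)/e}$ is not identically zero on $W(\sX)$.
\end{defn}

From now on $e=2$ for even spin groups, and $e=1$ otherwise. Nonzero constant factors in sections will be ignored.

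\begin{lem}\label{big}
There is $n_0=n_0(g,G)\ge3$ such that, under condition {\rm(a)}, the objects of $\sX$ with automorphism group scheme larger than $Z$ lie in codimension at least two.
\end{lem}

\begin{proof}
For $g\ge4$ this holds already without flags, by \cite[Theorem 2.5]{BH2}; for vector bundles one uses that stable bundles are simple.

In general, outside codimension two, the bundles $E$ on curves of genus $g$ form a bounded family. Let $b$ bound both $h^0(\mathcal End\,E)$ and the number of zeros of a nonzero section of $\mathcal End\,E/\sO$ in this family. A nonscalar endomorphism is nonscalar at all but $b$ points, and at such a point it does not preserve a general complete flag. So, with $n_0$ complete flags, the flags preserved by some nonscalar endomorphism have codimension at least $n_0-2b$. If all endomorphisms preserving the flags are scalar, the automorphism group scheme is $Z$.
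\end{proof}

\begin{lem}\label{descent}
Let $C$ be smooth, assume {\rm(a)}, and let $\sigma$ be a splitting section on $\sX$. Then all moduli spaces for $\sX$, and for stacks obtained from $\sX$ by forgetting flags or parts of flags, are $F$-split. If $e=1$, those birational to $\sX$ are split by a $(p-1)$-power.
\end{lem}

\begin{proof}
By Lemma \ref{big}, an open substack of $\sX$ has the same functions as the corresponding open part of $W(\sX)$. In particular $\Tr\sigma^{(p-1)/e}$ is a nonzero constant, which we normalize to $1$. We get Frobenius splittings of the rings of functions of all open substacks of $\sX$, compatible with restriction. The forgetful maps are flag bundles, so the same holds on their targets. Since $\pi_*\sO=\sO_M$, this splits $M$.

In the birational case, $\sigma$ is a rational anticanonical section on $M$. Its $(p-1)$-th power is regular on the smooth locus, since it defines the splitting. So $\sigma$ is regular there too.
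\end{proof}

\section{The degeneration arguments and leading terms}

Let $(C_0,I)$ be a stable curve whose normalization consists of lines $C_v$ with three special points each. Its dual graph $\Gamma$ is trivalent, with legs indexed by $I$. Denote the branches at a node $q$ by $x_q,x'_q$. Let $\sX_0$ be the stack of parabolic $G$-bundles on $C_0$. Let $\sY$ be the stack of $G$-bundles on $\coprod C_v$ with flags at $I$, and let $\sX_v$ be the stack of $G$-bundles on $C_v$ with flags at all three special points, complete at the branches of nodes.

The map $\sX_0\to\sY$ is a fibre bundle. Its fibre is a product of copies of $G$, parametrizing gluing isomorphisms $g_q$ from $x_q$ to $x'_q$. Thus $\sX_0$ is smooth and irreducible, its invertible functions are constant, and its canonical bundle is pulled back from $\sY$.

For each node choose a $G$-module $V_q$ with a weight $\mu_q$ of multiplicity one which is above all other weights. Let $\sL$ be a line bundle on $\sY$, and let $\psi$ be an $\sL$-valued linear form on $\bigotimes_q\mathcal Hom(V_{q,x_q},V_{q,x'_q})$. Then
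\begin{equation}\label{coef}
s=\big\langle\psi,\ \textstyle\bigotimes_qV_q(g_q)\big\rangle
\end{equation}
is a section of $\sL$ on $\sX_0$. We say that it has \emph{weight} $\mu_q$ at $q$. Complete flags at $x_q$ and $x'_q$ determine a quotient line of $V_{q,x_q}$ and a line in $V_{q,x'_q}$, hence a line of homomorphisms of rank one. The restriction of $\psi$ to these lines is a section of a line bundle on $\prod_v\sX_v$, which we call the \emph{leading term} of $s$. Under products, weights add and leading terms multiply.

\begin{prop}\label{glue}
Suppose that $\sigma\in\HH^0(\sX_0,K^{-e})$ has weight $2e\rho$ at every node and leading term $\boxtimes_v\sigma_v$, where each $\sigma_v$ is a splitting section on $\sX_v$. Then $\sigma$ is a splitting section.
\end{prop}

\begin{proof}
Let $U,U^-$ be opposite maximal unipotent subgroups, and $\nu$ a regular dominant cocharacter. We use the horospherical degeneration $\widehat G\to\mathbb A^1$ of $G$, that is, the toroidal embedding of $G\times\mathbb G_m$ given by a single regular ray (see \cite[\S6.2]{BK}). It is smooth over $\mathbb A^1$ and $G\times G$-equivariant. Its fibre over $t\ne0$ is $G$. Its special fibre $G_0$ is homogeneous, and is a $T$-torsor over a product of two flag varieties. It has a chart
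$$U^-\times T\times U\times\mathbb A^1,\qquad g=u^-z\,\nu(t)^{-1}u\quad(t\ne0).$$
In this chart one sees that $t^{\langle\mu_q,\nu\rangle}V_q(g)$ is regular and generates the above line of rank one homomorphisms on $G_0$. Likewise $t^{\langle2\rho,\nu\rangle}$ times the invariant volume form of $G$ extends to an invariant generator of $\omega_{\widehat G/\mathbb A^1}$.

Replace $G$ by $\widehat G$ at every node. We get a smooth family $\widehat\sX\to\mathbb A^1$ with fibre $\sX_0$ over $t\ne0$, whose relative canonical bundle is pulled back from $\sY$. The special fibre is a $\prod_qT$-torsor over $\prod_v\sX_v$. After multiplication by a power of $t$, the section $\sigma$ extends to $\widehat\sX$ and restricts on the special fibre to the pullback of $\boxtimes\sigma_v$.

Since $\Gamma$ is connected, the difference map $(\prod_vZ)/Z\to\prod_qT$ is injective. So, over $\prod_vW(\sX_v)$, the rigidified special fibre is a torsor under the quotient torus. By Lemma \ref{torus} the trace is nonzero on the special fibre. It is therefore nonzero on some other fibre.
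\end{proof}

Now assume conditions (a) and (b) of Theorem \ref{main}, allowing even spin groups. We choose $\Gamma$ as follows.

For $\SL_r$, take any trivalent graph of genus $g$ whose legs are the complete flags. Attach each remaining leg at its own new vertex, subdividing an edge or a complete leg. Every $\sX_v$ then has at least two complete flags.

For the other groups we take $\Gamma$ bipartite. For $|I|=2$, use a chain of $g$ double edges joined by single edges. For $|I|=0$, close up such a chain of genus $g-1$. For $g=0$, start from one vertex with three legs. To add a leg, replace an existing leg by an edge to a new vertex with two legs.

Let $(S,0)$ be an irreducible variety, \'etale over $\overline{\mathcal M}_{g,|I|}$, with $0$ mapping to $(C_0,I)$. We freely replace $S$ by \'etale neighbourhoods of $0$. For $\SL_r$, choose $\Lambda$ of degree $d$ on the family. Let $\sX_S\to S$ be the smooth stack of parabolic $G$-bundles.

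\begin{thm}\label{family}
There is a section of $K_{\sX_S/S}^{-e}$ whose restriction to $\sX_0$ satisfies the hypotheses of Proposition \ref{glue}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be this section. By Proposition \ref{glue}, the function $\Tr\sigma^{(p-1)/e}$ is nonzero on a nonempty open part of $W(\sX_S)^{(1)}$. Its image in $S$ is open, so the generic pointed curve has a splitting section. The choice of $\Lambda$ in degree $d$ is immaterial, since two choices differ by an $r$-th power. Lemma \ref{descent} gives (2). For (1), add generic points until there are at least $n_0$, make all flags complete, and apply Lemma \ref{descent} again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A splitting can be averaged over a finite group of order prime to $p$. A generic curve has an ordinary, hence $F$-split, Jacobian $J$. If $p\nmid r$, then $\sU_{C,\omega}=(\sU^\Lambda_{C,\omega}\times J)/J[r]$. This proves (1).

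For (2), add complete flags as above. The two components of the stack of parabolic $\SO_N$-bundles are then isomorphic, by the Hecke transformation along an isotropic line. On the neutral component, the functions on an open substack are the $\HH^1(C,\mu_2)$-invariant functions on its preimage in the stack of spin bundles. Average the splitting, and argue as in Lemma \ref{descent}.
\end{proof}

\section{Theta functions on trivalent curves}

The \emph{theta function} of a family of sheaves of Euler characteristic zero is the canonical section of its inverse determinant of cohomology.

Let $A_\bullet,A'_\bullet,A''_\bullet$ be the three flags in $E$ on $C_v$, indexed by dimension. Isotropic flags are completed by orthogonal complements. Let $a,b,c\in[0,N]$ be indices of these flags, with $a+b+c+\deg E|_{C_v}\equiv0\pmod N$. Choose a line bundle $F_v$ with $\chi(E\otimes F_v)=3N-a-b-c$. We define $\tau_{a,b,c}$ to be the theta function of the sheaf of sections of $E\otimes F_v$ whose values lie in $A_a,A'_b,A''_c$. It is a section on $\sX_v$ of $\Theta$ twisted by the weights $\varpi_a,\varpi_b,\varpi_c$ at the three points. The indices $0$ and $N$ give the same section.

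Call the indices $a$ and $N-a$ \emph{dual}. Among $n^\pm$, dual indices are those of dual representations.

The morphism $\sX_S\to S$ is smooth with geometrically irreducible fibres, and $S$ is smooth. Hence line bundles which are isomorphic on the geometric generic fibre are isomorphic over a neighbourhood of $0$. In particular \eqref{can} holds over $S$. On $\sX_0$ such an isomorphism is unique up to a constant. Call a section of $\Theta^m\otimes\bigotimes_xL_{\mu_x,x}$ on $\sX_0$ \emph{extendable} if it extends over an \'etale neighbourhood of $0$. Linear combinations and products of extendable sections are extendable.

\begin{lem}\label{lift}
Let $\widetilde\Gamma\to\Gamma$ be a covering of graphs of degree $m$, with $m=1$ for even spin groups. Label the half-edges and legs of $\widetilde\Gamma$ by indices, so that the two halves of each edge have dual labels and the three labels at each vertex $w$ define a nonzero section $\tau_w$. Then there is an extendable section with leading term $\boxtimes_v\prod_{w\mapsto v}\tau_w$. Its weight at $q$ is the sum of the $\varpi_a$ over the labels $a$ above $x'_q$.
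\end{lem}

\begin{proof}
First suppose that no edge has a label $n^\pm$. The covering defines an \'etale cover $\widetilde C_0\to C_0$. Glue the line bundles $F_w$ on its components with parameters $t_{\tilde q}\in k^*$, and let $F$ be the direct image on $C_0$. At each $x\in I$, the fibre $F_x$ has a basis $f_1,\dots,f_m$, with labels $a_1,\dots,a_m$. Let $\theta_F$ be the theta function of the sheaf of sections of $E\otimes F$ whose value at each $x\in I$ lies in $\bigoplus_iA_{a_i}\otimes f_i$.

Vector bundles on nodal curves are unobstructed, so $F$ and these bases extend over an \'etale neighbourhood of $0$. On the geometric generic fibre, $F$ is filtered by line bundles, and so $\det R\Gamma(E\otimes F)^{-1}\cong\Theta^m$. Thus the $\theta_F$, for all values of the parameters, are extendable sections of one line bundle.

The sheaf defining $\theta_F$ is obtained from the corresponding sheaf on the normalization of $\widetilde C_0$ by imposing
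$$s(x'_{\tilde q})=t_{\tilde q}\,g_q\,s(x_{\tilde q}).$$
Represent the cohomology on the normalization locally by a two-term complex, and expand the determinant along these equations. We get
\begin{equation}\label{laplace}
\theta_F=\Big\langle\psi,\ \bigotimes_{\tilde q}\ \bigoplus_{j=0}^N t_{\tilde q}^{\,j}\,{\textstyle\bigwedge^j}g_q\Big\rangle,
\end{equation}
where $\psi$ is defined on $\sY$ and does not depend on the parameters. Every coefficient of this polynomial is extendable. Take the one for which $j$ is the label at $x'_{\tilde q}$. It has the form \eqref{coef}, with $V_q$ a tensor product of exterior powers.

In its leading term, $\bigwedge^jg_q$ is replaced by the rank one map from $\det(E_{x_q}/A_{N-j})$ to $\det A_j\subset\bigwedge^jE_{x'_q}$. The resulting determinant is the one for the conditions $s(x_{\tilde q})\in A_{N-j}$ and $s(x'_{\tilde q})\in A_j$. These conditions no longer couple different components, so the determinant is $\prod_w\tau_w$.

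Now let $G=\Spin_{2n}$ and $m=1$. We must show that in \eqref{laplace} one can also separate $\bigwedge^+$ from $\bigwedge^-$, independently at each node. On $C_v$ put the hyperbolic form, with values in $\omega_{C_0}(I)|_{C_v}=\sO(1)$, on $F_v\oplus F_v^{-1}(1)$. Glue these bundles by isometries $\gamma_q\in\mathrm O_2$ to a bundle $F_\gamma$. At a leg with label $a$, let $f,f^*$ be the isotropic basis given by the two summands. Let $\sW\subset E\otimes F_\gamma$ be the sheaf of sections with values in $A_a\otimes f\oplus A_a^\perp\otimes f^*$ at the legs. It has a nondegenerate quadratic form with values in $\omega_{C_0}$.

Since $p$ is odd, these data extend over an \'etale neighbourhood of $0$. On the geometric generic fibre, the theta function of $\sW$ is the square of its Pfaffian \cite[\S7]{LS}. The Picard group there is torsion free, and the fibres of $\sX_S$ are irreducible. So, if this theta function is nonzero on $\sX_0$, it has a square root near $0$ in the line bundle of $\theta_F$.

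We compute this root on a dense open part of $\sX_0$. There, as the $\tau_w$ are nonzero, the sections of $\sW$ on the normalization form a Lagrangian subspace of the sum of the fibres at the branches. It has the form $P\oplus P^\perp$, and its pure spinor is the Pl\"ucker vector $\psi$ of $P$. The graphs of the $g_q\otimes\gamma_q$ form a second Lagrangian. The determinant of the pairing of two Lagrangians is the square of the pairing of their pure spinors. Hence the square root is, up to a constant,
$$\Big\langle\psi,\ \bigotimes_q\widehat\gamma_q\circ{\textstyle\bigwedge^\bullet}g_q\Big\rangle,$$
where $\widehat\gamma_q$ lifts $1\otimes\gamma_q$ to the spinor module $\bigwedge^\bullet E$ of $E\otimes k^2$. All these sections are therefore extendable.

Up to a scalar, a rotation acts by $t^j$ on $\bigwedge^jE$. A reflection acts by the product of the Clifford operators $(y\wedge\cdot)+\iota_y$ over an orthonormal basis of $E$. On $\bigwedge^nE$ this is a multiple of the Hodge star, whose eigenspaces are $\bigwedge^\pm$. So the span of the operators $\widehat\gamma_q$ contains the projections onto each $\bigwedge^jE$ and onto $\bigwedge^\pm$. Insert these projections and take the leading term as before.
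\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $G=\SL_r$. By Theorem \ref{three} below, each $\sX_v$ has a splitting section which is a product of $2r$ sections $\tau$, with every residue modulo $r$ occurring twice at each complete flag. At each node, match the factors on the two branches so that matched indices have sum $0$ modulo $r$. Represent a matched pair of zeros by $0$ and $r$. This defines a labelled covering of degree $2r$, and we apply Lemma \ref{lift}.

For the other groups $\Gamma$ is bipartite, with black and white vertices. By K\"onig's theorem we can colour its edges and legs by $1,2,3$ so that every vertex sees all three colours. This orders the three points of each $C_v$. For each factor $\tau_{a,b,c}$ of the section in Theorem \ref{three}, put the labels $a,b,c$ at the black vertices and the dual labels at the white ones. Multiply the sections given by Lemma \ref{lift} with $m=1$.

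At a black vertex the leading term is the section of Theorem \ref{three}. Replacing three subspaces by their orthogonal complements does not change $\tau$, by Serre duality. So at a white vertex we get the same section, or its image under the outer automorphism exchanging $n^+$ and $n^-$. Both are splitting sections.

In all cases the weight at each node is $2e\rho$, and by \eqref{can} we have obtained a section of $K^{-e}$.
\end{proof}

\section{Parabolic bundles on $\mathbb P^1$ with three points}

Let $\sX$ be the stack of $G$-bundles on $\mathbb P^1$ with three complete flags. For $\SL_r$ the degree is arbitrary, and the third flag may instead consist of one subspace.

\begin{thm}\label{three}
There is a splitting section of $K^{-e}$ on $\sX$ which is a product of $e\kappa$ sections $\tau_{a,b,c}$. For $\SL_r$ it can be chosen so that, at each complete flag, every residue modulo $r$ occurs exactly twice as an index.
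\end{thm}

A Hecke transformation at the first point shifts the degree and the first index, so we may assume that the degree is zero. Consider the open substack where $E$ is trivial and the first two flags are opposite. There we take
$$A_a=\langle e_1,\dots,e_a\rangle,\qquad A'_b=\langle e_{N-b+1},\dots,e_N\rangle,$$
and the substack becomes $[X/T]$, where $X$ is the variety of third flags. Let $x_i$ be the coordinates on $E$, and let $\Delta_J$ be the Pl\"ucker coordinate of $A''_{|J|}$ with rows $J$. Then
\begin{equation}\label{minor}
\tau_{a,b,c}=\begin{cases}\Delta_{\{a+1,\dots,N-b\}}&\text{if }a+b+c=N,\\
\Delta_{\{1,\dots,N\}\setminus\{N-b+1,\dots,a\}}&\text{if }a+b+c=2N.\end{cases}
\end{equation}
Indeed these are the determinants of $A_a\oplus A'_b\oplus A''_c\to E$ and of $E\to E/A_a\oplus E/A'_b\oplus E/A''_c$.

The torus $T/Z$ acts freely on a dense open subset of $X$. By Lemma \ref{torus}, for a proposed product $\sigma$ we need to check two things. First, the number of factors and their weights must agree with \eqref{can}. Second, $\sigma^{(p-1)/e}$ must have nonzero trace on $X$.

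Let $B^+,B^-$ be opposite Borel subgroups. Let $\sigma_0\in\HH^0(G/B,\omega^{-1})$ be the product of the $B^+$-eigensections and the $B^-$-eigensections of all fundamental line bundles. We call it a \emph{standard section}. By \cite[Theorem 2.3.1]{BK}, after normalization $\sigma_0^{p-1}$ splits $G/B$ compatibly with all Schubert varieties for $B^+$ and for $B^-$.

\begin{lem}\label{replace}
Let $O\subset G/B$ be irreducible and open in the intersection of a closed $B^+$-stable set with a closed $B^-$-stable set. Let $\phi$ be a rational function, regular along $O$ and equal there to a constant $c$. If $\phi\,\sigma_0^{p-1}$ is regular on $G/B$, then its trace is $c$.
\end{lem}

\begin{proof}
Unions, intersections and irreducible components of compatibly split subvarieties are compatibly split. So $\overline O$ is compatibly split. Hence the trace of $(\phi-c)\sigma_0^{p-1}$ vanishes along $O$. This trace is a global function, so it is zero.
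\end{proof}

\subsection{The group $\SL_r$}
For three complete flags, with indices modulo $r$, take
$$\sigma=\prod_{j=0}^{r}\tau_{\lfloor j/2\rfloor,\,\lceil j/2\rceil,\,-j}\ \prod_{j=1}^{r-1}\tau_{-\lceil j/2\rceil,\,-\lfloor j/2\rfloor,\,j}.$$
There are $2r$ factors, and every residue occurs twice in each position. The factors with $j=0$ and $j=r$ are constant on $X$. By \eqref{minor}, the others are the minors for the nested intervals $\{\lfloor j/2\rfloor+1,\dots,r-\lceil j/2\rceil\}$ and for their complements. So $\sigma|_X$ is a standard section.

If the third flag is a subspace of dimension $c$, take
$$\sigma=\prod_{a\in\mathbb Z/r}\tau_{a,-a-c,c}\,\tau_{a,-a,0}.$$
The indices are as required. On the Grassmannian $X$ this is the product of the $r$ cyclically consecutive Pl\"ucker coordinates, whose $(p-1)$-th power is a splitting (see \cite{KLS}).

\subsection{The group $\Sp_{2n}$}
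For the remaining groups put $n=\lfloor N/2\rfloor$. Write $-i$ for the index $N+1-i$ of a basis vector, and $0$ for the middle index when $N$ is odd. For $0\le a<b\le n$ put
$$[a,b]=[b,a]=\tau_{a,N-b,b-a}\,\tau_{N-b,a,b-a}.$$
On $X$ this is $\Delta_J\Delta_{-J}$ with $J=\{a+1,\dots,b\}$. It has weight $\varpi_a+\varpi_b$ at each of the first two points, and weight $2\varpi_{b-a}$ at the third. For a sequence of integers, let $\zeta(c_1,\dots,c_l)=\prod_i[c_i,c_{i+1}]$.

For $\Sp_{2n}$ we have $2\rho=2(\varpi_1+\dots+\varpi_n)$. List $0,\dots,n$ in the order $0,n,1,n-1,\dots$, let $m$ be the last term, and take
$$\sigma=\zeta(0,n,1,n-1,\dots,m)\ \tau_{0,N,0}\ \tau_{m,N-m,0}.$$
There are $2n+2=\kappa$ factors, with weight $2\rho$ at each point. The sets $J$ are nested, of sizes $n,\dots,1$. So $\sigma|_X$ is again a standard section.

\subsection{The group $\Spin_{2n+1}$}
Here $2\rho=2(\varpi_1+\dots+\varpi_{n-1})+\varpi_n$. List $1,\dots,n$ in the order $n,1,n-1,2,\dots$. The last term is $m=\lceil n/2\rceil$. Take
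$$\sigma=\zeta(n,1,n-1,2,\dots,m)\,f,\qquad f=\tau_{m,m,N-2m}.$$
There are $2n-1=\kappa$ factors. The weight at each point is $2\rho$, since $N-2m\in\{n,n+1\}$.

Let $s,\bar s$ be the spinor coordinates with all signs $+$ and all signs $-$. Then $\sigma|_X=\sigma_0f/(s\bar s)$ for a standard section $\sigma_0$. To describe it, put $(i_1,\dots,i_n)=(1,n,2,n-1,\dots)$. The group $B^\pm$ stabilizes the flag spanned successively by the forms $x_{\pm i_n},x_{\pm i_{n-1}},\dots,x_{\pm i_1}$.

Let $O^\pm$ be the set of flags such that $x_{\pm1},\dots,x_{\pm n}$ are independent on $A''_n$ and
$$A''_j=A''_n\cap\{x_{\pm i_{j+1}}=\dots=x_{\pm i_n}=0\}\qquad(1\le j<n).$$
It is a $B^\pm$-orbit of codimension $\binom n2$. Since $\dim X=n^2$, the intersection $O^+\cap O^-$ has pure dimension $n$ if it is nonempty.

Choose an orthonormal basis $\xi_j,\eta_j$ of $\langle e_{i_j},e_{-i_j}\rangle$, and a unit vector $\eta_0$ in $\langle e_0\rangle$. The vectors
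$$v_j=\eta_{j-1}+\sqrt{-1}\,\xi_j\qquad(1\le j\le n)$$
span an isotropic flag which lies in $O^+\cap O^-$. The ratios $x_{i_j}(v_j)/x_{-i_j}(v_j)$ are determined by the flag, so its $T$-orbit $O$ has dimension $n$. Thus $O$ is open in $\overline{O^+}\cap\overline{O^-}$. The function $f/(s\bar s)$ is $T$-invariant and regular along $O$, hence constant on $O$.

To see that this constant is nonzero, let $E'=\langle e_{\pm1},\dots,e_{\pm m}\rangle$. The plane $\langle\xi_j,\eta_j\rangle$ lies in $E'$ for odd $j$ and in $E'^\perp$ for even $j$, and $\eta_0\in E'^\perp$. So each $v_j$ has one term in $E'$ and one in $E'^\perp$. It follows that $A''_n$ projects injectively to both spaces. For odd $n$ this says that $A''_n$ is complementary to $E'$. For even $n$ it says that $A''_{n+1}=(A''_n)^\perp$ is complementary to $E'$. In both cases $f\ne0$ on $O$. Now apply Lemma \ref{replace} to $\phi=(f/s\bar s)^{p-1}$.

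\subsection{The group $\Spin_{2n}$}
Here $e=2$ and $2\rho=2(\varpi_1+\dots+\varpi_{n-1})$. Put $m=\lfloor n/2\rfloor$ and $j'=n+1-j$. Let $s_\epsilon$ be the spinor coordinate of a sign vector $\epsilon$, and put $s=s_{+\dots+}$ and $\bar s=s_{-\dots-}$. Among the two Lagrangians containing $A''_{n-1}$, let $L$ be the one on which $s$ is a coordinate, and $\bar L$ the one on which $\bar s$ is. They coincide exactly when $n$ is even.

Put $H_j=\{j+1,\dots,n-j\}$ and $D=\prod_{j=1}^m\Delta_{H_j}\Delta_{-H_j}$, with $\Delta_\emptyset=1$. Define
$$u_1=s_{+\dots+-},\quad u'_1=s_{-+\dots+},\qquad u_j=\Delta_{H_j\cup\{j\}},\quad u'_j=\Delta_{H_j\cup\{j'\}}\quad(2\le j\le m),$$
and define $\bar u_j,\bar u'_j$ by reversing all signs. With the appropriate choice of $n^\pm$ in each case,
\begin{equation}\label{spin}
u_1u'_1=\tau_{1,n-1,n^\pm},\qquad \bar u_1\bar u'_1=\tau_{n-1,1,n^\pm}\qquad\text{on }X.
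\end{equation}
Indeed, in each equation the two sides are nonzero vectors in the same weight space of $(\bigwedge^\pm)^*$. The weight is $\pm(\varepsilon_2+\dots+\varepsilon_{n-1})$, which has multiplicity one.

Let $f=\tau_{m,m,N-2m}\,\tau_{n-m,n-m,2m}$. If $n$ is even, both third indices are $n$, and we use $L$ in both factors. Take
$$\sigma=\zeta(1,n-1,2,\dots)\ \zeta(n-1,1,n-2,\dots)\ \tau_{1,n-1,n^\pm}\ \tau_{n-1,1,n^\pm}\ f,$$
where each sequence lists $1,\dots,n-1$ and the signs are those of \eqref{spin}. The last terms of the two sequences are $n-m$ and $m$. So there are $4n-4=2\kappa$ factors, with weight $4\rho$ at each point. On $X$,
$$\sigma=f\,D^2\prod_{j=1}^m u_ju'_j\bar u_j\bar u'_j .$$
On the other hand, $\sigma_0=s\bar s\,D\prod_ju_j\bar u_j$ is a standard section. Its Borel subgroups $B^\pm$ are defined as in the odd case, now with $(i_1,\dots,i_n)=(n,1,n-1,2,\dots)$.

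Let $O$ be the set of flags satisfying the following two conditions:
\begin{itemize}
\item[(i)] $s\ne0$, and $A''_l=L\cap\{x_{i_{l+1}}=\dots=x_{i_n}=0\}$ for all $l<n$;
\item[(ii)] $\bar s\ne0$, and $A''_l=\bar L\cap\{x_{-i_{l+1}}=\dots=x_{-i_n}=0\}$ for all even $l<n$.
\end{itemize}
The first defines a $B^+$-orbit, and the second a locally closed $B^-$-stable set. Together they force $A''_{2j}$ to be Lagrangian in $E_1\oplus\dots\oplus E_j$ for $j\le m$, where $E_j=\langle e_{\pm j},e_{\pm j'}\rangle$ and $A''_n$ means $L$. Therefore
$$A''_{2j}=L_1\oplus\dots\oplus L_j,\qquad L_j=\langle e_j+z_je_{-j'},\ e_{j'}-z_je_{-j}\rangle,\quad z_j\in k^*.$$
The odd steps are determined by (i), and all values of $(z_j)$ occur. So $O$ is a single $T$-orbit, to which Lemma \ref{replace} applies. Each $L_j$ projects isomorphically to $\langle e_{\pm j}\rangle$ and to $\langle e_{\pm j'}\rangle$. Hence $f\ne0$ on $O$, and $\phi=(f/(s\bar s)^2)^{(p-1)/2}$ is equal on $O$ to a constant $c\ne0$.

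Let $R=(\SL_2)^m$ act through $G$, with the $j$-th factor acting on $\langle e_j,e_{j'}\rangle$ and dually on $\langle e_{-j},e_{-j'}\rangle$. The group $R$ fixes $s$, $\bar s$ and $D$. The spaces $Q_j=\langle u_j,u'_j\rangle$ and $\bar Q_j=\langle\bar u_j,\bar u'_j\rangle$ are dual representations of the $j$-th factor, with dual bases after rescaling, and the other factors act trivially on them. Moreover $R$ fixes every $L_j$, as $L_j$ is the graph of an invariant alternating form. Since $\phi$ depends only on $A''_{2m}$, every $R$-translate of $\phi$ is also equal to $c$ on $O$.

Lemma \ref{replace} now gives $\Tr\big(\phi\cdot(\gamma\sigma_0)^{p-1}\big)=c$ for all $\gamma\in R$. As $\gamma$ varies, $(\gamma u_j,\gamma\bar u_j)$ runs through all pairs in $Q_j\times\bar Q_j$ with pairing $1$. By homogeneity and density,
$$\Tr\Big(f^{(p-1)/2}D^{p-1}\prod_{j=1}^m(\lambda_j\mu_j)^{p-1}\Big)=c\prod_{j=1}^m\langle\lambda_j,\mu_j\rangle^{p-1}$$
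for all $\lambda_j\in Q_j$ and $\mu_j\in\bar Q_j$. Write $\lambda_j=a_ju_j+a'_ju'_j$ and $\mu_j=b_j\bar u_j+b'_j\bar u'_j$, and compare the coefficients of $\prod_j(a_ja'_jb_jb'_j)^{(p-1)/2}$. With $\beta=\binom{p-1}{(p-1)/2}\ne0$, we find
$$\beta^{2m}\,\Tr\sigma^{(p-1)/2}=c\,\beta^m .$$
So $\sigma$ is a splitting section. This completes the proof of Theorem \ref{three}, and hence of Theorem \ref{main}.\qed

\end{document}
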